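\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[The converse of Rubio de Francia's extension theorem]{On the converse of Rubio de Francia's extension theorem and a family of integral operators}
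\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space embeds into a UMD Banach lattice if and only if scalar weighted inequalities extrapolate to functions with values in it. For linear operators the corresponding spaces are the quotients of subspaces of UMD lattices. The weights are those of one fixed Muckenhoupt basis on the line, formed by the intervals and a sequence of disjoint sets. This determines the range of the weighted $\Rr$-boundedness criterion of Gallarati, Lorist and Veraar. For evolution families, which is the case needed for maximal $L^p$-regularity, we prove a criterion which holds in every UMD space.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Weis \cite{We}, maximal $L^p$-regularity of an autonomous evolution equation on a UMD space is an $\Rr$-boundedness property. Gallarati and Veraar \cite{GV} treated generators which are only measurable in time. What has to be $\Rr$-bounded in their theory is the family of operators
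\begin{equation}\label{eq:Ik}
I_kf(t)=\int_{\R}k(t-s)T(t,s)f(s)\,ds,\qquad k\in\K .
\end{equation}
Here $T$ is an evolution family, and $\K$ consists of the kernels $k$ for which convolution with $|k|$ is dominated by the Hardy--Littlewood maximal operator. Gallarati, Lorist and Veraar \cite{GLV} deduced this property on $L^p(\R;L^q)$ from weighted bounds for the operators $T(t,s)$, and Lorist \cite{Lo} extended their work to UMD Banach function spaces.

These results belong to a circle of ideas due to Rubio de Francia. His extension theorem \cite[Theorem 5]{Ru} says that an operator which is bounded on $L^p(w)$ for all $w\in A_p$ is bounded on $L^p(\R^d;Y)$ for every UMD Banach function space $Y$. There are versions for pairs of functions (see \cite[Section 2]{GLV} and \cite{ALV}) and for other classes of weights (see \cite{CMP,KLW}). All of them use a lattice structure, whereas maximal regularity and most of vector-valued harmonic analysis need only the UMD property. One would therefore like to know in which Banach spaces scalar weighted estimates imply vector-valued ones, and what can be said about \eqref{eq:Ik} in the other UMD spaces.

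As in \cite{CMP}, we let the $A_p$-condition refer to a basis $\B$ of sets. We only use bases which consist of the cubes and a sequence of pairwise disjoint sets. The additional sets contribute a single averaging operator to the maximal function, and Rubio de Francia's theorem holds for them with the usual proof. The following consequence of our main result says that the theorem then has an exact converse.

\begin{theorem}\label{thm:intro}
There is a basis $\B_0$ on $\R$, consisting of the intervals and a disjoint sequence of unions of two intervals, such that for every Banach space $X$ and every $p\in(1,\infty)$ the following are equivalent.
\begin{enumerate}[(1)]
\item Every linear operator which is bounded on $L^p(\R,w)$ for all $w\in A_p(\B_0)$, with norm at most an increasing function of $[w]_{A_p(\B_0)}$, has a bounded extension to $L^p(\R;X)$.
\item $X$ is isomorphic to a quotient of a closed subspace of a UMD Banach lattice.
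\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} also shows that extrapolation for pairs of functions characterizes the closed subspaces of UMD lattices. No order structure on $X$ is assumed: the lattice is constructed from the extrapolation property. In Theorem \ref{thm:GLV} we deduce that the criterion of \cite{GLV}, for bases of this kind, holds with values in $X$ exactly for the spaces in (2).

We do not know whether $\B_0$ can be replaced by the basis of intervals alone. For that basis we only show that (1) implies the UMD property and property $(\alpha)$, which already excludes the Schatten classes (Proposition \ref{prop:classical}).

In the remaining UMD spaces the operators \eqref{eq:Ik} require a different argument. We give one which uses the evolution law in place of weights. The class $\K_1$ below is defined in Subsection \ref{subs:evol}. It asks for one derivative of the kernel and contains, up to a constant, the exponential kernels which are needed for maximal regularity.

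\begin{theorem}\label{thm:introevol}
Let $X$ be a UMD space and let $T$ be an $\Rr$-bounded evolution family on $X$. Then $\{I_k:k\in\K_1\}$ is $\Rr$-bounded on $L^p(\R,v;X)$ for all $p\in(1,\infty)$ and $v\in A_p$.
\end{theorem}

This gives the maximal regularity estimate of \cite{GV} in every UMD space as soon as $T$ is $\Rr$-bounded (Corollary \ref{cor:MR}). Without the evolution law the theorem is false even for $X=\ell^2(\ell^q)$ with $q>2$ (Proposition \ref{prop:counter}).

The results closest to Theorem \ref{thm:intro} are the characterizations of quotients of subspaces of $L^p$-spaces by Kwapie\'n \cite{Kw} and of Bochner spaces by Hernandez \cite{He}, and the duality theory of de la Salle \cite{dlS}. They test $X$ with \emph{all} operators which extend to a given class of spaces, and we borrow from them the use of the Hahn--Banach theorem. Our task is to show that the testing operator can be chosen to satisfy weighted estimates. We look for the lattice among functions on the dual unit ball, as for the free Banach lattices of \cite{ART}. If it does not exist, duality produces a finite system of martingale transforms whose outputs are fed back into their inputs by a coupling in the sense of Strassen \cite{St}. We lay out this system on the line. The $A_p$-condition on intervals then controls the transforms, and the condition on the additional sets controls the feedback.

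All Banach spaces are complex. We write $\calL(X)$ for the bounded linear operators on $X$, $p'$ for the conjugate exponent of $p$, and $L^p\otimes X$ for the space of finite sums $\sum\phi_ix_i$ with $\phi_i\in L^p$ and $x_i\in X$. For UMD spaces and $\Rr$-boundedness we refer to \cite{HNVW1,HNVW2}.

\section{Weights and extrapolation}

\subsection{Preliminaries on weights}

By a \emph{basis} on $\R^d$ we mean a collection $\B$ which consists of all cubes with sides parallel to the axes and a countable, possibly empty, family of pairwise disjoint, nonempty, bounded open sets. Let $p\in(1,\infty)$. For a weight $w$ put $w(E)=\int_Ew$ and
\[
[w]=[w]_{A_p(\B)}=\sup_{E\in\B}\frac{w(E)}{|E|}\Big(\frac1{|E|}\int_Ew^{1-p'}\Big)^{p-1}.
\]
We write $w\in A_p(\B)$ if this is finite. Equivalently, $[w]$ is the least constant such that
\begin{equation}\label{eq:Ap}
\Big(\frac1{|E|}\int_E|\phi|\Big)^pw(E)\le[w]\int_E|\phi|^pw
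\end{equation}
for all $E\in\B$ and all measurable $\phi$. For the basis of cubes this is the classical class $A_p$ (see \cite[Chapter 9]{Gr}).

A \emph{discrete cube} is a set $\{-1,1\}^n$ with a positive multiple of the counting measure and its natural filtration. A \emph{transform} on it is an operator
\[
H=\sum_{k=1}^n\epsilon_k(\E_k-\E_{k-1}),\qquad \epsilon_k\in\{-1,1\},
\]
where $\E_k$ are the conditional expectations. The dyadic $A_p$-constant of a weight on a discrete cube is defined by \eqref{eq:Ap}, with $E$ running through the atoms of the filtration. We will use the following known results.

\begin{proposition}\label{prop:known}
Let $p\in(1,\infty)$.
\begin{enumerate}[(1)]
\item There is an increasing function $c_p$ such that $\|H\|_{\calL(L^p(W))}\le c_p(\kappa)$ for every transform $H$ and every weight $W$ with dyadic $A_p$-constant at most $\kappa$ \cite{La}.
\item If $Y$ is a UMD Banach function space on $\Omega$, then the Hardy--Littlewood maximal operator, applied for each $\omega\in\Omega$, is bounded on $L^p(\R^d;Y)$ and on $L^{p'}(\R^d;Y^*)$ \cite{Bo,Ru}.
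\item Every separable reflexive Banach lattice is lattice isometric to a Banach function space on a probability space \cite[Theorem 1.b.14]{LT}.
\end{enumerate}
\end{proposition}

Averaging over disjoint sets is a contraction on every Bochner space $L^p(\R^d;Y)$. Hence (2) also holds for the maximal operator $M_\B$ of any basis $\B$.

\subsection{Extrapolation to Banach spaces}

Fix $p$ and $\B$, and let $\alpha:[1,\infty)\to(0,\infty)$ be increasing. Scalar functions $(\phi,\psi)$ on $\R^d$ form an \emph{$\alpha$-pair} if
\[
\|\psi\|_{L^p(w)}\le\alpha([w])\|\phi\|_{L^p(w)},\qquad w\in A_p(\B).
\]
An operator $T\in\calL(L^p(\R^d))$ is \emph{$\alpha$-bounded} if $(\phi,T\phi)$ is an $\alpha$-pair for every $\phi\in L^p(\R^d)$.

\begin{definition}
Let $X$ be a Banach space.
\begin{enumerate}[(1)]
\item $X$ has the \emph{$(p,\B)$-extrapolation property} if for every $\alpha$ there is a constant $C$ with the following property. If $f,g\in L^p(\R^d)\otimes X$ and $(\lb f,x^*\rb,\lb g,x^*\rb)$ is an $\alpha$-pair for all $x^*\in X^*$, then $\|g\|_{L^p(\R^d;X)}\le C\|f\|_{L^p(\R^d;X)}$.
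\item $X$ has the \emph{$(p,\B)$-extension property} if $T\otimes I_X$ is bounded on $L^p(\R^d;X)$ whenever $T$ is $\alpha$-bounded for some $\alpha$.
\end{enumerate}
\end{definition}

The first property is the mixed-norm extrapolation theorem of \cite{GLV}, with functionals in place of point evaluations. It implies the second one. For function spaces both follow from Rubio de Francia's iteration, which we recall (cf.\ \cite{ALV,Ru}).

\begin{proposition}\label{prop:RdF}
Let $Y$ be a UMD Banach function space on $\Omega$ and let $f,g\in L^p(\R^d;Y)$. If $(f(\cdot,\omega),g(\cdot,\omega))$ is an $\alpha$-pair for almost all $\omega$, then
\[
\|g\|_{L^p(\R^d;Y)}\le4\alpha(\kappa)\|f\|_{L^p(\R^d;Y)},
\]
where $\kappa$ depends only on $p$, $d$ and $Y$.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be bounds for $M_\B$ on $L^p(\R^d;Y)$ and $L^{p'}(\R^d;Y^*)$. Take strictly positive functions $u_0\ge|f|$ and $v_0$ in these spaces and put
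\[
u=\sum_{k\ge0}(2a)^{-k}M_\B^ku_0,\qquad v=\sum_{k\ge0}(2b)^{-k}M_\B^kv_0 .
\]
Then $\|u\|\le2\|u_0\|$, $\|v\|\le2\|v_0\|$, $M_\B u\le2au$ and $M_\B v\le2bv$. For almost every $\omega$ the weight $w=u^{1-p}v$ therefore satisfies $[w]\le\kappa:=(2a)^{p-1}2b$. Since $|f|^pw\le uv$, H\"older's inequality gives
\[
\int_{\R^d}|g|v_0\le\|g\|_{L^p(w)}\Big(\int_{\R^d}uv\Big)^{1/p'}\le\alpha(\kappa)\int_{\R^d}uv .
\]
Now integrate over $\Omega$, take the supremum over $\|v_0\|\le1$ and let $u_0$ decrease to $|f|$.
\end{proof}

\begin{corollary}\label{cor:suff}
Closed subspaces of UMD Banach lattices have the $(p,\B)$-extrapolation property, and their quotients have the $(p,\B)$-extension property.
\end{corollary}

\begin{proof}
Let $X$ be a closed subspace of a UMD lattice $Y$. A failure of the extrapolation property is witnessed by a sequence of pairs $(f,g)$. We may thus assume that $Y$ is separable, and hence a function space. Given $f$ and $g$ with values in a finite-dimensional space $F\subseteq X$, choose representatives of a basis of $F$. Evaluation at $\omega$ is then a linear functional on $F$, which extends to $X$, and Proposition \ref{prop:RdF} applies. Finally, boundedness of $T\otimes I_X$ passes to quotients of $X$.
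\end{proof}

The UMD property alone is not enough, even for the classical weights. The operator in the next proof is a variant of a standard multiplier which is bounded but not completely bounded (see \cite{Ha}).

\begin{proposition}\label{prop:classical}
If $X$ has the $(p,\B)$-extension property for the basis of intervals, then $X$ is a UMD space with Pisier's property $(\alpha)$. In particular, the Schatten classes $S^q$ with $q\ne2$ do not have this extension property.
\end{proposition}

\begin{proof}
The Hilbert transform extends to $L^p(\R;X)$, so $X$ is UMD. Let $r_i$ be the Rademacher functions on $(0,1)$ and put $\psi_{ij}=r_{2i}r_{2j+1}$. Choose a matrix of signs $(a_{ij})$ which contains every finite matrix of signs as a submatrix. By Khintchine's inequality, $T\phi=\sum a_{ij}\lb\phi,\psi_{ij}\rb\psi_{ij}$ is bounded from $L^s(0,1)$ to $L^{s'}(0,1)$ for all $s\in(1,2)$. By the reverse H\"older inequality there is an $s$, depending only on $p$ and an upper bound for $[w]$, such that
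\[
L^{s'}(0,1)\hookrightarrow L^p((0,1),w)\hookrightarrow L^s(0,1).
\]
The product of the embedding constants is controlled by the same quantities. Thus $T$ is $\alpha$-bounded for some $\alpha$. The boundedness of $T\otimes I_X$ shows that the sums $\sum\psi_{ij}x_{ij}$ are unconditional in $L^p(0,1;X)$, which is property $(\alpha)$. This property fails for $S^q$ with $q\neq2$ (see \cite[Chapter 7]{HNVW2}).
\end{proof}

\section{Main result}

We first define $\B_0$. A \emph{pattern} is a finite sequence of positive rational numbers, together with a partition of its terms into pairs of equal numbers. List the patterns in such a way that each occurs infinitely often. Following this list, divide $(0,\infty)$ into consecutive open intervals with the prescribed lengths, ignoring endpoints. The basis $\B_0$ consists of all bounded intervals and of the unions $U\cup U'$ of two paired intervals. By \eqref{eq:Ap}, paired intervals satisfy
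\begin{equation}\label{eq:paired}
w(U)\le2^p[w]\,w(U'),\qquad w\in A_p(\B_0).
\end{equation}

\begin{theorem}\label{thm:main}
For a Banach space $X$ and $p\in(1,\infty)$ the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is isomorphic to a closed subspace of a UMD Banach lattice.
\item $X$ has the $(p,\B)$-extrapolation property for all bases $\B$ in all dimensions.
\item $X$ has the $(p,\B_0)$-extrapolation property.
\end{enumerate}
The same holds with ``quotient of a closed subspace'' in (1) and ``extension property'' in (2) and (3).
\end{theorem}

The theorem contains Theorem \ref{thm:intro}. We prove it in Subsection \ref{subs:proof}. Before that we introduce a sublinear functional $P_K$, and show that lower bounds for it produce a lattice, while upper bounds produce weighted inequalities.

\subsection{Construction of the lattice}

Let $Z$ be a normed space and let $\Gamma$ be a set of unit vectors whose linear span is $Z$. Let $B$ be the closed unit ball of $Z^*$ with the weak$^*$ topology. We regard $Z$ as a subspace of $C(B)$ and denote the ideal which it generates by
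\[
V=\{v\in C(B):|v|\le|z_1|+\dots+|z_k|\text{ for some }z_1,\dots,z_k\in Z\}.
\]
A \emph{modular} is a convex function $N:V\to[0,\infty)$ such that $N(0)=0$, and $N(u)\le N(v)$ whenever $|u|\le|v|$. Let $\M$ be the space of finitely supported real measures on $V$. For $m,m'\in\M$ we write
\[
m\preceq m'\quad\text{if}\quad\int N\,dm\le\int N\,dm'\ \text{ for all modulars }N .
\]

Let $D$ be a finite, possibly empty, disjoint union of discrete cubes. A transform $H$ on $D$ is an operator which acts as a transform on each of the cubes. For $h:D\to V$ let $m_h\in\M$ be the image under $h$ of the measure of $D$.

\begin{definition}
Let $K\ge1$ and $m\in\M$. A positive measure $m_0\in\M$ supported on $\Gamma$ is a \emph{$K$-majorant} of $m$ if there are $D$, $H$ and $h:D\to V$ such that
\begin{equation}\label{eq:major}
m+m_h\preceq m_0+m_{Hh/K}.
\end{equation}
We let $P_K(m)$ be the infimum of $m_0(\Gamma)$ over all $K$-majorants of $m$.
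\end{definition}

\begin{lemma}\label{lem:sublinear}
The functional $P_K$ is finite and sublinear on $\M$.
\end{lemma}

\begin{proof}
Subadditivity follows by taking disjoint unions of the sets $D$, and positive homogeneity by scaling their measures. Clearly $P_K(0)=0$, and $P_K$ is increasing for $\preceq$. It remains to bound $P_K(\delta_v)$ for $v\in V$. We have $|v|\le\frac1k\sum_{i=1}^k|t\gamma_i|$ for some $t>0$ and $\gamma_i\in\Gamma$, and then $\delta_v\preceq\frac1k\sum_i\delta_{t\gamma_i}$. So it suffices to consider $v=t\gamma$ with $\gamma\in\Gamma$.

Transforms are not uniformly bounded on $L^\infty$. Hence, on a discrete cube of measure one, there are $H$ and a scalar function $|\phi|\le1$ such that $|H\phi|\ge Kt$ at some point. Let $\eta>0$ be the measure of this point. For $h=\phi\gamma$ we have $m_h\preceq\delta_\gamma$ and $\eta\delta_{t\gamma}\preceq m_{Hh/K}$. Thus $P_K(\eta\delta_{t\gamma})\le1$.
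\end{proof}

\begin{proposition}\label{prop:lattice}
Let $Q:Z\to X$ be linear. Assume that for some $C,K\ge1$ and all positive $m\in\M$ supported on $Z$,
\begin{equation}\label{eq:lower}
\int\|Qz\|^p\,dm(z)\le C^pP_K(m).
\end{equation}
Then there are a UMD Banach lattice $Y$ and a linear map $\iota:Z\to Y$ such that $\|\iota\gamma\|\le1$ for $\gamma\in\Gamma$ and $\|Qz\|\le C\|\iota z\|$ for $z\in Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, Lemma \ref{lem:sublinear} and the Mazur--Orlicz form of the Hahn--Banach theorem, there is a linear functional $\Lambda\le P_K$ on $\M$ such that
\begin{equation}\label{eq:Nlower}
\Lambda(\delta_z)\ge C^{-p}\|Qz\|^p,\qquad z\in Z .
\end{equation}
If $m\preceq m'$, then $\Lambda(m-m')\le P_K(m-m')=0$. It follows that $N(v)=\Lambda(\delta_v)$ is a modular. Moreover $N(\gamma)\le P_K(\delta_\gamma)\le1$ for $\gamma\in\Gamma$. Since $P_K(m_{Hh/K}-m_h)=0$, we also have
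\begin{equation}\label{eq:modularUMD}
\E N(Hh/K)\le\E N(h)
\end{equation}
for every transform $H$ and every $V$-valued $h$ on a discrete cube of measure one.

The formula $\rho(v)=\inf\{t>0:N(v/t)\le1\}$ defines a lattice seminorm on $V$. Let $Y$ be the completion of $V/\ker\rho$ and let $\iota$ be the canonical map. Then $\rho(\gamma)\le1$ on $\Gamma$, and $\|Qz\|\le C\rho(z)$ by \eqref{eq:Nlower}.

By convexity $\rho\le1+N$, and $\rho(v)<1$ implies $N(v)\le1$. If $\rho(h)<1$ everywhere, \eqref{eq:modularUMD} therefore gives $\E\rho(Hh/K)\le2$. By homogeneity and density,
\[
\|Hh\|_{L^1(Y)}\le2K\|h\|_{L^\infty(Y)}
\]
for all $Y$-valued $h$. Lemma \ref{lem:UMD} shows that $Y$ is a UMD space.
\end{proof}

\subsection{Construction of weighted inequalities}

The next proposition is the main step. The function $h$ in \eqref{eq:major} depends nonlinearly on $z^*\in B$, but it cancels from the final estimate.

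\begin{proposition}\label{prop:realize}
For $p\in(1,\infty)$ and $n\in\N$ there is a $K_n\ge1$ with the following property. Let $m\in\M$ be positive and supported on $Z$, let $m_0$ be a $K_n$-majorant of $m$, and let $R>0$. Then there are step functions
\[
f=\sum_{\gamma\in\operatorname{supp}m_0}\one_{\Delta_\gamma}\gamma,\qquad g=\sum_{z\in\operatorname{supp}m}\one_{\Delta'_z}z,
\]
built on pairwise disjoint intervals in $(R,\infty)$ with $0<|\Delta_\gamma|\le2m_0\{\gamma\}$ and $|\Delta'_z|\ge m\{z\}$, such that
\begin{equation}\label{eq:realize}
\|\lb g,z^*\rb\|_{L^p(w)}\le8[w]^{2/p}\|\lb f,z^*\rb\|_{L^p(w)}
\end{equation}
for all $z^*\in Z^*$ and all $w\in A_p(\B_0)$ with $[w]\le n$.
\end{proposition}

\begin{proof}
Put $K=K_n=8n^{2/p}c_p(2^pn)$, with $c_p\ge1$ as in Proposition \ref{prop:known}. Let $D$, $H$ and $h$ be as in \eqref{eq:major}.

\textbf{Step 1.} We turn \eqref{eq:major} into a coupling. Let $I$ and $J$ be copies of $\operatorname{supp}m_0$ and $\operatorname{supp}m$, such that $I$, $J$ and $D$ are disjoint. We call their elements nodes. The mass $\mu_x>0$ of a node $x$ is given by $m_0$, by $m$ and by the measure of $D$, respectively. For $i\in I$ and $j\in J$ let $a_i\in\Gamma$ and $b_j\in Z$ be the corresponding vectors. For $x\in D$ put
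\[
a_x=K^{-1}Hh(x),\qquad b_x=h(x).
\]
Then \eqref{eq:major} says that $\sum_{j\in J\cup D}\mu_j\delta_{b_j}\preceq\sum_{i\in I\cup D}\mu_i\delta_{a_i}$. By Lemma \ref{lem:coupling} there are numbers $\pi_{ji}\ge0$ with $\sum_j\pi_{ji}\le\mu_i$, $\sum_i\pi_{ji}\le\mu_j$ and
\begin{equation}\label{eq:coupling}
\mu_j|b_j|\le\sum_i\pi_{ji}|a_i|\quad\text{on }B,\qquad j\in J\cup D .
\end{equation}
Add one more node $*$, with $a_*=0$. Define $\pi_{*i}\ge0$ and $\pi_{j*}\ge0$ in such a way that $\sum_j\pi_{ji}=\mu_i$ for $i\in I\cup D$ and $\sum_i\pi_{ji}=\mu_j$ for $j\in J\cup D$.

\textbf{Step 2.} We place the nodes on the line. For each $(j,i)$ with $\pi_{ji}>0$ take two intervals $U_{ji}$ and $U'_{ji}$ of the same rational length in $[\pi_{ji},2\pi_{ji}]$, and pair them. Assign $U_{ji}$ to the node $j$ and $U'_{ji}$ to the node $i$. Order these intervals so that those assigned to one node are consecutive, and so that the nodes of each discrete cube follow one another in lexicographic order. This defines a pattern, and we use an occurrence of it in $(R,\infty)$.

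Up to endpoints, the intervals assigned to a node $x$ form an interval $\Delta_x$, and
\begin{equation}\label{eq:lengths}
\mu_x\le|\Delta_x|\le2\mu_x\ \ (x\in I\cup J),\qquad 2\mu_x\le|\Delta_x|\le4\mu_x\ \ (x\in D).
\end{equation}
We put $f=\sum_{i\in I}\one_{\Delta_i}a_i$ and $g=\sum_{j\in J}\one_{\Delta_j}b_j$. These functions have the required form.

Now fix $w$ with $[w]\le n$. By homogeneity it suffices to prove \eqref{eq:realize} for $z^*\in B$. For the rest of the proof we evaluate all elements of $V$ at $z^*$, so that $a_i$, $b_j$, $f$, $g$ and $h$ are scalar.

\textbf{Step 3.} We estimate the coupling. For $j\in J\cup D$ let $\phi_j=\sum_i|a_i|\one_{U_{ji}}$. By \eqref{eq:coupling} and \eqref{eq:lengths}, the average of $\phi_j$ over $\Delta_j$ is at least $|b_j|/4$. Hence \eqref{eq:Ap} and \eqref{eq:paired} give
\[
|b_j|^pw(\Delta_j)\le4^p[w]\sum_i|a_i|^pw(U_{ji})\le8^p[w]^2\sum_i|a_i|^pw(U'_{ji}).
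\]
For fixed $i$ the intervals $U'_{ji}$ are disjoint subsets of $\Delta_i$. Summing over $j$ and writing $W(x)=w(\Delta_x)$, we find
\begin{equation}\label{eq:feedback}
\|g\|_{L^p(w)}^p+\sum_D|h|^pW\le8^p[w]^2\Big(\|f\|_{L^p(w)}^p+K^{-p}\sum_D|Hh|^pW\Big).
\end{equation}

\textbf{Step 4.} We estimate the transform. Let $E$ be an atom of the filtration of one of the discrete cubes. By the choice of the order, $\Delta_E=\bigcup_{x\in E}\Delta_x$ is an interval. If $\phi\ge0$ on $E$, then by \eqref{eq:lengths} the average of $\phi$ over $E$ is at most twice the average of $\sum_{x\in E}\phi(x)\one_{\Delta_x}$ over $\Delta_E$. Applying \eqref{eq:Ap} to $\Delta_E$, we see that $W$ has dyadic $A_p$-constant at most $2^pn$ on each cube. By Proposition \ref{prop:known}(1) and the choice of $K$,
\[
8^p[w]^2K^{-p}\sum_D|Hh|^pW\le\sum_D|h|^pW .
\]
These sums are finite, so they can be removed from \eqref{eq:feedback}. This proves \eqref{eq:realize}.
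\end{proof}

\subsection{Proof of the characterization}\label{subs:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both versions (1)$\Rightarrow$(2) is Corollary \ref{cor:suff}, and (2)$\Rightarrow$(3) is trivial. We assume that (1) fails and show that (3) fails.

\textbf{Step 1.} For the extrapolation property let $Z=X$, let $\Gamma$ be the unit sphere of $X$, and let $Q$ be the identity. For the extension property let $Z$ be the space of finitely supported functions on the unit sphere of $X$, with the $\ell^1$-norm. In this case let $\Gamma=\{e_x:\|x\|=1\}$ be its unit vector basis, and let $Qe_x=x$.

In both cases the conclusion of Proposition \ref{prop:lattice} implies (1). Indeed, in the first case $\iota$ is an isomorphic embedding. In the second case $\iota z\mapsto Qz$ is well defined and extends to a bounded operator from $\overline{\iota Z}$ onto $X$.

Consequently \eqref{eq:lower} fails with $C=n$ and $K=K_n$, for every $n\in\N$. So there are a positive $m$ and a $K_n$-majorant $m_0$ of $m$ with $\int\|Qz\|^p\,dm>n^pm_0(\Gamma)$. Proposition \ref{prop:realize} provides $f_n$ and $g_n$ which satisfy \eqref{eq:realize} for $[w]\le n$, and
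\begin{equation}\label{eq:large}
\|Qg_n\|_{L^p(\R;X)}^p>\tfrac12n^p\|Qf_n\|_{L^p(\R;X)}^p .
\end{equation}
We can arrange that $f_n$ and $g_n$ are supported in a bounded interval $\Omega_n$, and that the $\Omega_n$ are pairwise disjoint. Write $f_n=\sum_{\gamma\in\Gamma_n}\one_{\Delta_{n,\gamma}}\gamma$.

\textbf{Step 2.} We find one function $\alpha$ which serves for all $n$. By \eqref{eq:realize} with $w=1$, a functional which vanishes on $\Gamma_n$ vanishes on the values of $g_n$. Hence
\[
g_n=\sum_{\gamma\in\Gamma_n}g_{n,\gamma}\gamma
\]
with scalar step functions $g_{n,\gamma}$ supported in $\Omega_n$. By \eqref{eq:Ap} we have $w(\Omega_n)\le[w](|\Omega_n|/|\Delta_{n,\gamma}|)^pw(\Delta_{n,\gamma})$. Therefore $f_n$ and $g_n$ satisfy \eqref{eq:realize} for \emph{all} $w\in A_p(\B_0)$, if $8$ is replaced by some constant $C_n$. Put
\[
\alpha(t)=t^{2/p}\max\big(\{8\}\cup\{C_n:n<t\}\big).
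\]
Then $(\lb f_n,z^*\rb,\lb g_n,z^*\rb)$ is an $\alpha$-pair for all $n$ and all $z^*\in Z^*$. In the first case, \eqref{eq:large} now shows that the extrapolation property fails.

\textbf{Step 3.} In the second case $\Gamma_n$ is linearly independent. For $\phi\in L^p(\R)$ let $\phi_{n,\gamma}$ be the average of $\phi$ over $\Delta_{n,\gamma}$, and define
\[
T\phi=\sum_n\sum_{\gamma\in\Gamma_n}\phi_{n,\gamma}\,g_{n,\gamma}.
\]
For fixed $n$ choose $z^*\in Z^*$ with $\lb\gamma,z^*\rb=\phi_{n,\gamma}$ for $\gamma\in\Gamma_n$. By Step 2 and \eqref{eq:Ap},
\[
\|\one_{\Omega_n}T\phi\|_{L^p(w)}\le\alpha([w])\Big\|\sum_{\gamma\in\Gamma_n}\phi_{n,\gamma}\one_{\Delta_{n,\gamma}}\Big\|_{L^p(w)}\le[w]^{1/p}\alpha([w])\|\one_{\Omega_n}\phi\|_{L^p(w)} .
\]
Summing $p$-th powers, we see that $T$ is $\beta$-bounded with $\beta(t)=t^{1/p}\alpha(t)$. On the other hand $(T\otimes I_X)Qf_n=Qg_n$. By \eqref{eq:large}, $T\otimes I_X$ is unbounded, and the extension property fails.
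\end{proof}

\section{Integral operators}

\subsection{Kernels with weighted bounds}

For scalar functions and the basis of cubes, assertion (2) below is \cite[Theorem 1.1]{GLV} on $\R^d$.

\begin{theorem}\label{thm:GLV}
For a Banach space $X$ and $p,q\in(1,\infty)$ the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is isomorphic to a quotient of a closed subspace of a UMD Banach lattice.
\item Let $\B$ be a basis on some $\R^d$ and let $T:\R^2\to\calL(L^q(\R^d))$ be strongly measurable. If all $T(t,s)$ are $\alpha$-bounded with respect to $A_q(\B)$, for a common $\alpha$, then $\{I_k\otimes I_X:k\in\K\}$ is $\Rr$-bounded on $L^p(\R;L^q(\R^d;X))$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) holds, constant functions $T$ show that $X$ has the $(q,\B_0)$-extension property, and Theorem \ref{thm:main} gives (1).

For the converse, first let $X=Y$ be a UMD lattice. As before we may assume that it is a separable function space. Proposition \ref{prop:RdF}, applied to the UMD function space $Y(\ell^r)$, shows that the operators $T(t,s)\otimes I_Y$ are $\ell^r$-bounded on $L^q(\R^d;Y)$ for every $r\in(1,\infty)$. By \cite[Theorem 3.2]{Lo}, a kernel on a UMD function space with this property gives an $\Rr$-bounded family $\{I_k:k\in\K\}$.

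Let $E_i$ be the orthogonal projection onto the $i$-th Rademacher function. For a $K$-convex space $X$, the conclusion of (2) means that the scalar operators $\sum_iE_i\otimes I_{k_i}$ have uniformly bounded extensions to $L^2(0,1;L^p(\R;L^q(\R^d;X)))$. This property passes from $Y$ to its subspaces and their quotients.
\end{proof}

\subsection{Evolution families}\label{subs:evol}

By an \emph{evolution family} we mean operators $T(t,s)\in\calL(X)$, $s\le t$, which are strongly measurable in each variable and satisfy $T(t,r)T(r,s)=T(t,s)$ for $s\le r\le t$. Let $\K_1$ be the class of kernels $k$ which vanish on $(-\infty,0]$, are $C^1$ on $(0,\infty)$ and satisfy
\[
\sum_{j\in\mathbb Z}2^j\sup_{2^{j-1}\le t\le2^{j+1}}\big(|k(t)|+t|k'(t)|\big)\le1 .
\]

We use three standard facts. First, $\Rr$-boundedness is preserved by sums, products and strongly closed absolutely convex hulls. Second, the multiplication operators by strongly measurable functions with values in a fixed $\Rr$-bounded set, for instance the scalars of modulus at most one, are $\Rr$-bounded on $L^p(\R,v;X)$. Both can be found in \cite[Chapter 8]{HNVW2}. Third, for a UMD space $X$ and $v\in A_p$, the operators $G_h$ of convolution with $h^{-1}e^{-t/h}\one_{\{t>0\}}$, $h>0$, are $\Rr$-bounded on $L^p(\R,v;X)$. Indeed, $d/dt$ has a bounded $H^\infty$-calculus by the weighted Mihlin theorem (see \cite{FHL}), so it is $\Rr$-sectorial by \cite[Theorem 5.3]{KW}.

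\begin{proof}[Proof of Theorem \ref{thm:introevol}]
By a smooth dyadic partition of unity and convexity, it suffices to treat the $C^1$-kernels $k$ which, for some $h>0$, are supported in $[h/2,2h]$ and satisfy $h|k|+h^2|k'|\le1$.

\textbf{Step 1.} The convolutions with these kernels are $\Rr$-bounded. The function $t\mapsto hk(ht)e^t$ is bounded in $C^1$ and supported in $[\frac12,2]$, so its Fourier transform is bounded in $L^1$. Hence $hk(t)e^{t/h}=\int e^{it\xi}\,d\nu(\xi)$ with $\|\nu\|\le C$. With $e_\xi(t)=e^{it\xi}$ we obtain
\[
k*f=\int e_\xi\,G_h(e_{-\xi}f)\,d\nu(\xi),
\]
and the three facts apply.

\textbf{Step 2.} We separate $s$ from $t$ by a grid point, much as in the Christ--Kiselev lemma \cite{CK}. Put $r_i=ih/8$ and $J_i=[r_{i-1},r_i)$. If $s\in J_i$ and $k(t-s)\ne0$, then $t\in J_{i+l}$ with $4\le l\le16$, and $T(t,s)=T(t,r_i)T(r_i,s)$. Therefore
\[
I_k=\sum_{l=4}^{16}M_lS_lM',\qquad S_lf=\sum_i\one_{J_{i+l}}\,k*(\one_{J_i}f).
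\]
Here $M'$ is multiplication by $T(r_i,s)$ for $s\in J_i$, and $M_l$ is multiplication by $T(t,r_i)$ for $t\in J_{i+l}$. These operators are $\Rr$-bounded as $h$ varies. For independent random signs $\varepsilon_i$ we have
\[
S_lf=\E\Big[\Big(\sum_i\varepsilon_i\one_{J_{i+l}}\Big)\,k*\Big(\sum_i\varepsilon_i\one_{J_i}f\Big)\Big].
\]
By Step 1 the operators $S_l$ are $\Rr$-bounded as $k$ varies, and the theorem follows.
\end{proof}

In \cite{GV} the equation $u'+A(t)u=f$ is solved by
\begin{equation}\label{eq:mild}
u(t)=\int_{-\infty}^te^{-(t-s)A_0}T(t,s)f(s)\,ds,
\end{equation}
where $T$ is the evolution family associated with $A(t)-A_0$. Maximal regularity then amounts to the following estimate.

\begin{corollary}\label{cor:MR}
Let $X$ be a UMD space. Let $A_0$ be an injective sectorial operator with a bounded $H^\infty$-calculus of angle $<\pi/2$, and let $T$ be an $\Rr$-bounded evolution family which commutes with the resolvent of $A_0$. Then for $p\in(1,\infty)$ and $v\in A_p$ the function \eqref{eq:mild} satisfies
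\[
\|A_0u\|_{L^p(\R,v;X)}\le C\|f\|_{L^p(\R,v;X)}
\]
for all $f$ in the dense subspace $A_0(1+A_0)^{-2}L^p(\R,v;X)$.
\end{corollary}

\begin{proof}
Fix $\theta<\pi/2$ larger than the angle of the calculus. For $|\arg z|<\theta$ the kernels $k_z(t)=ze^{-zt}\one_{\{t>0\}}$ lie in a fixed multiple of $\K_1$. By Theorem \ref{thm:introevol}, the analytic function $F(z)=I_{k_z}$ has $\Rr$-bounded range. Its values commute with the resolvent of $A_0$, acting pointwise on $L^p(\R,v;X)$. For such functions $F(A_0)$ is bounded by \cite[Theorem 4.4]{KW}. For $f$ as in the statement, Fubini's theorem gives $F(A_0)f=A_0u$.
\end{proof}

\begin{example}
Let $X$ be any UMD space, for instance a reflexive Schatten class. On $L^q(\R^d;X)$, $1<q<\infty$, let $A_0=-\Delta$ and $A(t)=-\sum a_{ij}(t)\partial_i\partial_j$. Assume that the $a_{ij}$ are bounded, measurable and complex, with $\operatorname{Re}\sum a_{ij}(t)\xi_i\xi_j\ge2|\xi|^2$ for $\xi\in\R^d$. After rescaling by $\sqrt{t-s}$, the kernel of $T(t,s)$ is a fixed wide Gaussian times a function from a bounded subset of the Schwartz class. As in Step 1 above, the $\Rr$-boundedness of the heat semigroup implies that of $T$. Hence Corollary \ref{cor:MR} applies.
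\end{example}

Finally we show that the evolution law cannot be omitted from Theorem \ref{thm:introevol}. In particular, the $\ell^r$-boundedness for all $r$ in \cite{Lo} cannot be replaced by $\Rr$-boundedness.

\begin{proposition}\label{prop:counter}
Let $2<q<\infty$ and $X=\ell^2(\ell^q)$. There is a strongly measurable $T:\R^2\to\calL(X)$ with $\Rr$-bounded range such that $\{I_k:k\in\K_1\}$ is not $\Rr$-bounded on $L^p(\R;X)$ for any $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
Write $\|x\|^2=\sum_y(\sum_n|x(y,n)|^q)^{2/q}$, and recall that $\Rr$-boundedness and $\ell^2$-boundedness agree on these spaces. For positive integers $y<z$ define $n=n(y,z)$ by $2^{n-1}\le z-y<2^n$, and put $T_{z,y}x=x(y,n(y,z))e_{(1,z)}$. Let $T(t,s)=T_{\lceil t\rceil,\lceil s\rceil}$ if $1\le\lceil s\rceil<\lceil t\rceil$, and $T(t,s)=0$ otherwise.

Given finitely many $y_i<z_i$ and $x_i\in X$, put $\xi=(\sum_i|x_i|^2)^{1/2}$ and
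\[
a(y,z)^2=\sum_{i:\,(y_i,z_i)=(y,z)}|x_i(y,n(y,z))|^2 .
\]
Then $\sum_{z:\,n(y,z)=n}a(y,z)^2\le\xi(y,n)^2$, so $\sum_za(y,z)^q\le\sum_n\xi(y,n)^q$. By Minkowski's inequality,
\[
\Big\|\Big(\sum_i|T_{z_i,y_i}x_i|^2\Big)^{1/2}\Big\|=\|a\|_{\ell^q_z(\ell^2_y)}\le\|a\|_{\ell^2_y(\ell^q_z)}\le\|\xi\| .
\]
Thus $T$ has $\Rr$-bounded range.

For $1\le n\le N$ let $k_n(t)=2^{-n}\exp(-2^{-n}t)\one_{\{t>0\}}$ and $f_n(s)=\one_{(0,2^{N+1})}(s)e_{(\lceil s\rceil,n)}$. The square function of $(f_n)$ has norm $N^{1/q}$ at every point of its support. For $2^N<t<2^{N+1}$ we have $I_{k_n}f_n(t)\ge(2e)^{-1}e_{(1,\lceil t\rceil)}$, so there the square function of $(I_{k_n}f_n)$ has norm at least $(2e)^{-1}N^{1/2}$. It remains to let $N\to\infty$.
\end{proof}

\appendix

\section{Couplings and a criterion for the UMD property}

The first lemma is a finite version of Strassen's theorem \cite{St} for the order $\preceq$.

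\begin{lemma}\label{lem:coupling}
Let $(a_i)$ and $(b_j)$ be finite families in $V$, let $\mu_i,\nu_j>0$, and assume that $\sum_j\nu_j\delta_{b_j}\preceq\sum_i\mu_i\delta_{a_i}$. Then there are $\pi_{ji}\ge0$ with $\sum_j\pi_{ji}\le\mu_i$, $\sum_i\pi_{ji}\le\nu_j$ and $\nu_j|b_j|\le\sum_i\pi_{ji}|a_i|$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of nonnegative matrices which satisfy the two marginal conditions. The vectors $(\sum_i\pi_{ji}|a_i|-\nu_j|b_j|)_j$ with $\pi\in\Pi$ form a compact convex subset of a finite power of $C(B;\R)$. Suppose that it does not meet the positive cone. By separation there are positive functionals $\lambda_j$ on $C(B)$ with
\[
\max_{\pi\in\Pi}\sum_{i,j}\pi_{ji}\lambda_j(|a_i|)<\sum_j\nu_j\lambda_j(|b_j|).
\]
By linear programming duality, the left-hand side equals $\sum_i\mu_is_i+\sum_j\nu_jt_j$ for some $s_i,t_j\ge0$ with $\lambda_j(|a_i|)\le s_i+t_j$. The function $N(v)=\max_j(\lambda_j(|v|)-t_j)_+$ is a modular, and
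\[
\sum_i\mu_iN(a_i)\le\sum_i\mu_is_i<\sum_j\nu_j\big(\lambda_j(|b_j|)-t_j\big)\le\sum_j\nu_jN(b_j).
\]
This contradicts the assumption.
\end{proof}

The second lemma follows from Burkholder's good-$\lambda$ argument \cite{Bu}.

\begin{lemma}\label{lem:UMD}
Let $Y$ be a Banach space and $K\ge1$. If $\|Hh\|_{L^1(Y)}\le K\|h\|_{L^\infty(Y)}$ for all transforms on discrete cubes of measure one, then $Y$ is a UMD space.
\end{lemma}

\begin{proof}
Let $(f_k)$ be a martingale on a discrete cube with $f_0=0$ and differences $d_k$, and let $g_k=Hf_k$. Denote the maximal functions by $f^*$ and $g^*$. The norms $\|d_k\|$ are predictable. For $\lambda>0$ and $\delta=1/(64K)$ we may thus define the stopping times
\[
\tau=\min\{k:\|g_k\|>\lambda\},\qquad\tau'=\min\{k:\|f_k\|>\delta\lambda\text{ or }\|d_{k+1}\|>2\delta\lambda\}.
\]
The function $h=\sum_k\one_{\{\tau<k\le\tau'\}}d_k$ is bounded by $4\delta\lambda$. Applying the assumption on each atom of level $k$ in $\{\tau=k\}$, we get $\E\|Hh\|\le4K\delta\lambda\,\mathbb P(g^*>\lambda)$. On the set $\{g^*>2\lambda,\ f^*\le\delta\lambda\}$ we have $\tau'=\infty$ and $\|g_\tau\|\le(1+2\delta)\lambda$, so the maximal function of $Hh$ exceeds $\lambda/2$ there. By Doob's inequality,
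\[
\mathbb P(g^*>2\lambda,\ f^*\le\delta\lambda)\le\tfrac18\mathbb P(g^*>\lambda).
\]
Integration gives $\frac14\|g^*\|_2^2\le\delta^{-2}\|f^*\|_2^2+\frac18\|g^*\|_2^2$. By Doob's $L^2$-inequality the transforms are uniformly bounded on $L^2(Y)$, and this implies the UMD property \cite[Theorem 4.2.5]{HNVW1}.
\end{proof}

\end{document}
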